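\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\R^n}
\newcommand{\Cn}{\C^n}
\newcommand{\re}{\mathbf{Re}}
\newcommand{\im}{\mathbf{Im}}
\newcommand{\trop}{\mathrm{Trop}}
\renewcommand{\qed}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}

\title[Roots Near Tropical Varieties]{Roots of Exponential Sums Near Tropical
Varieties, via the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Erg\"ur, Paouris, and Rojas that the
real part of the zero set of an $n$-variate exponential sum is within
Hausdorff distance $O(t^{3.5}/\delta)$ of its tropical variety. Here $t$
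counts the terms and $\delta$ is the least distance between two frequencies.
The proof rests on Rolle's Theorem, the Schwarz Lemma, and an average over
signs. It works directly in $n$ variables, and it improves the bound to
$10(t-1)/\delta$.
\end{abstract}

\maketitle

\section{Introduction}
An {\em $n$-variate exponential $t$-sum} is a function
$g(z):=\sum_{j=1}^t e^{a_j\cdot z+\beta_j}$ on $\Cn$, with distinct
{\em frequencies} $a_1,\ldots,a_t\in\Rn$ and arbitrary
$\beta_1,\ldots,\beta_t\in\C$. We always assume $t\geq 2$. We write $|\cdot|$
for the Euclidean norm, $\delta(g):=\min_{j\neq k}|a_j-a_k|$ for the spacing
of the frequencies, and $Z(g)\subset\Cn$ for the set of roots of $g$. Real
parts of vectors are taken coordinate by coordinate.

The set $\re(Z(g))$ generalizes the amoeba of a Laurent polynomial, and it is
hard to describe exactly. Comparing the sizes of the terms of $g$ gives a
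polyhedral substitute.

\begin{dfn}
For $x\in\Rn$ put $\ell_j(x):=a_j\cdot x+\re(\beta_j)$, so that the $j$th term
of $g$ has modulus $e^{\ell_j(x)}$ on all of $x+i\Rn$. The {\em tropical
variety} $\trop(g)$ consists of those $x\in\Rn$ for which two or more of the
numbers $\ell_1(x),\ldots,\ell_t(x)$ tie for largest. \dia
\end{dfn}

\subsection{Distance Bounds in Any Number of Variables}
Our goal is a simple proof of the main theorem of Erg\"ur, Paouris, and Rojas.

\begin{thm}\label{thm:epr} \cite[Thm.\ 1.10]{epr}
Suppose $g$ is an $n$-variate exponential $t$-sum, $t\geq3$, whose frequencies
span an affine subspace of dimension $d$. Then $d\leq\min\{n,t-1\}$, and the
following hold.
\begin{enumerate}
\item[(1)] When $t=d+1$, every point of $\trop(g)$ lies in $\re(Z(g))$.
\item[(2a)] Every point of $\re(Z(g))$ is at distance at most
$\log(t-1)/\delta(g)$ from $\trop(g)$.
\item[(2b)] Every point of $\trop(g)$ is at distance at most
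$\sqrt{ed}\,t^2\left((\log 9)t-\log\frac{81}{2}\right)/\delta(g)$ from
$\re(Z(g))$.
\item[(3)] Equality can occur in (2a): For $\delta>0$ and
$\varphi(z):=1+e^{\delta z_1}+\cdots+e^{\delta z_{t-1}}$, the point
$r:=-\frac{\log(t-1)}{\delta}(1,\ldots,1)$ lies in $\re(Z(\varphi))$ and is at
distance exactly $\log(t-1)/\delta$ from $\trop(\varphi)$.
\end{enumerate}
\end{thm}

\noindent
The proof is in Section \ref{sec:epr}. The difficult part is Assertion (2b),
since it requires us to produce a root of an arbitrary $g$. We deduce it from
a stronger statement, which is linear in $t$, does not involve the dimension,
and also controls the imaginary part of the root.

\begin{thm}\label{thm:ball}
Suppose $g$ is an $n$-variate exponential $t$-sum and $w\in\Cn$ satisfies
$\re(w)\in\trop(g)$. Then $g$ has a root $\zeta$ with
$|\zeta-w|<10(t-1)/\delta(g)$.
\end{thm}

\noindent
Theorem \ref{thm:ball} is proved in Section \ref{sec:ball}.

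The only earlier proof of Assertion (2b) that we know is the one in \cite{epr}.
It first treats $n=1$, by finding vertical lines on which one term outweighs
all the others together, and then counting roots in rectangles with the
Argument Principle, a Rouch\'e-type estimate, and a theorem of Voorhoeve
\cite{voorhoeve}. A small-ball estimate for random projections then supplies a
line along which the frequencies stay separated. The proof below needs no
dominant term, no root count, and no projection. (For $n=1$, the intermediate
result \cite[Thm.\ 1.5]{epr} has a smaller constant than our $10$. We neither
use nor reprove it.)

The other closely related work is that of Avenda\~no, Kogan, Nisse, and Rojas
\cite[Thm.\ 1.11]{aknr} on integer frequencies. Their version of Assertion
(2b) has order $t$, $t^2$, and $\sqrt{d}\,t^3$ for $d=1$, $d=2$, and $d\geq3$
respectively. Their example $(1+e^{z_1})^{t-1}$ shows that no bound below
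$\log(t-1)/\delta(g)$ is possible, and we do not claim that linear growth is
optimal. Forsg\aa{}rd \cite{forsgard} has given a version of Assertion (2a)
that depends on $n$ instead of $t$.

\subsection{Using the Schwarz Lemma to Rule Out a Corner}
The idea is that $\max_j\ell_j$ has a corner at each point of $\trop(g)$,
whereas $\log|g|$ cannot bend much where $g$ has no roots. For integer
frequencies one can see this from known results, and that is what suggested
our argument. The mean of $\log|g(x+iy)|$ over $y$, called the Ronkin
function, is affine on each component of the complement of $\re(Z(g))$ (see
\cite{pr}). It also differs from $\max_j\ell_j(x)$ by $O(t)$, by the Mahler
measure inequality of Dobrowolski and Smyth \cite{ds} (see also \cite{av}).
Together these facts give a linear bound for polynomials.

We will use neither fact. Instead we compare two values of a fractional power
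of $g(z+v)/g(z-v)$, for a fixed real vector $v$. The tool for this is a
classical inequality of Carath\'eodory.

\begin{prop}\label{prop:schwarz}
Suppose $F$ is holomorphic, with positive real part, on the ball
$\{z\in\Cn : |z|<\rho\}$. Then $|F(p)|\leq 9|F(q)|$ whenever
$|p|,|q|\leq\rho/2$.
\end{prop}

\noindent
{\bf Proof:} Let $|z|\leq\rho/2$. The function
$\lambda\mapsto\big(F(2\lambda z)-F(0)\big)\big/
\big(F(2\lambda z)+\overline{F(0)}\big)$
maps the open unit disk into itself and fixes $0$. The Schwarz Lemma at
$\lambda=\frac12$ gives $|F(z)-F(0)|\leq\frac12(|F(z)|+|F(0)|)$, and hence
$\frac13|F(0)|\leq|F(z)|\leq3|F(0)|$. Now take $z=p$ and $z=q$. \qed

\section{Finding a Root in a Ball: Proving Theorem \ref{thm:ball}}
\label{sec:ball}

\subsection{Imaginary Shifts and Real Shifts}
Our first lemma says that, after a short imaginary shift, $g$ is at least as
large as any chosen term. Bounds of this type go back to Ingham \cite{ingham},
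and removing unwanted frequencies with a product of cosines is a standard
device in Fourier analysis.

\begin{lemma}\label{lemma:imag}
Let $g$ be an $n$-variate exponential $t$-sum. For any $x\in\Rn$ and any index
$j$ there is a $y\in\Rn$ with $|y|\leq\frac{\pi(t-1)}{2\delta(g)}$ and
$|g(x+iy)|\geq e^{\ell_j(x)}$.
\end{lemma}

\noindent
{\bf Proof:} Dividing $g$ by its $j$th term does not change $\delta(g)$, so we
may assume that this term is the constant $1$. For $k\neq j$ we then have
$|a_k|\geq\delta(g)$, so $y_k:=\frac{\pi a_k}{2|a_k|^2}$ satisfies
$|y_k|\leq\frac{\pi}{2\delta(g)}$ and $a_k\cdot y_k=\frac{\pi}{2}$. Put
$y:=\sum_{k\neq j}\pm y_k$ and average over all $2^{t-1}$ choices of signs.
The average of $e^{ia\cdot y}$ is $\prod_{k\neq j}\cos(a\cdot y_k)$, which
vanishes when $a$ is any frequency other than $a_j=0$. So the average of
$g(x+iy)$ is $1$, and some choice of signs gives $|g(x+iy)|\geq1$. \qed

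\medskip
Our second lemma says that a real shift, however long, changes the argument of
$g$ by less than $(t-1)\pi$. This fact and its proof are classical (see
\cite{langer} and \cite[Part III, Problem 206.2]{ps}). The theorem of
Voorhoeve used in \cite{epr} is a refinement of it.

\begin{lemma}\label{lemma:real}
Let $g$ be an $n$-variate exponential $t$-sum, and suppose $g=e^h$ on an open
ball $B\subset\Cn$, with $h$ holomorphic. If $p,q\in B$ and $q-p\in\Rn$ then
$|\im(h(q)-h(p))|<(t-1)\pi$.
\end{lemma}

\noindent
{\bf Proof:} For $s\in[0,1]$ put $z_s:=p+s(q-p)$ and
$\theta(s):=\im(h(z_s)-h(p))$. Since the numbers $\lambda_j:=a_j\cdot(q-p)$ are
real, there are real $c_1,\ldots,c_t$ with
\[
f(s):=\left|\frac{g(z_s)}{g(p)}\right|\sin\theta(s)
=\im\!\left(\frac{g(z_s)}{g(p)}\right)=\sum_{j=1}^t c_je^{\lambda_js}.
\]
Suppose $|\theta(1)|\geq(t-1)\pi$. As $\theta(0)=0$, the continuous function
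$\theta$ takes $t$ distinct values in $\pi\Z$, so $f$ has $t$ distinct zeroes.
But a real linear combination of $t$ real exponentials (not necessarily
distinct) with $t$ distinct real zeroes is identically zero: This is clear for
one exponential, and follows in general by induction, on dividing by
$e^{\lambda_ts}$, differentiating, and applying Rolle's Theorem. So
$\sin\theta\equiv0$. By continuity $\theta\equiv0$, a contradiction. \qed

\subsection{The Proof of Theorem \ref{thm:ball}}
Put $m:=t-1$. Replacing $g(z)$ by $c\,g(w+z/\delta(g))$ for a suitable $c>0$,
and renumbering the terms, we may assume that $w=0$, $\delta(g)=1$, and
$0=\re(\beta_1)=\re(\beta_2)\geq\re(\beta_j)$ for all $j$. In particular,
$|g(iy)|\leq t\leq2^m$ for all $y\in\Rn$.

Suppose $g$ has no root in the ball $|z|<10m$. Then $g=e^h$ there, for some
holomorphic $h$. Define
\[
v:=3m\,\frac{a_1-a_2}{|a_1-a_2|}\qquad\text{and}\qquad
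F(z):=\exp\!\left(\frac{h(z+v)-h(z-v)}{2m}\right)\quad\text{for }|z|<7m.
\]
By Lemma \ref{lemma:real} the exponent has imaginary part in
$\left(-\frac\pi2,\frac\pi2\right)$, so $F$ has positive real part.

By Lemma \ref{lemma:imag} there are $y_1,y_2\in\Rn$, of norm at most
$\pi m/2$, such that
\[
|g(2v+iy_1)|\geq e^{2a_1\cdot v}\qquad\text{and}\qquad
|g(-2v+iy_2)|\geq e^{-2a_2\cdot v}.
\]
Let $p:=v+iy_1$ and $q:=-v+iy_2$. Both have norm at most
$m\sqrt{9+\pi^2/4}<7m/2$, so Proposition \ref{prop:schwarz} applies to them.
Since $(a_1-a_2)\cdot v\geq3m$, we get
\[
9^{2m}\;\geq\;\left|\frac{F(p)}{F(q)}\right|^{2m}
=\;\frac{|g(2v+iy_1)|}{|g(iy_1)|}\cdot\frac{|g(-2v+iy_2)|}{|g(iy_2)|}
\;\geq\;\frac{e^{2(a_1-a_2)\cdot v}}{2^{2m}}
\;\geq\;\left(\frac{e^3}{2}\right)^{2m}.
\]
This is impossible, because $e^3>18$. \qed

\section{The Proof of the Erg\"ur--Paouris--Rojas Bounds: Theorem
\ref{thm:epr}}\label{sec:epr}
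The affine span of $t\geq3$ distinct points of $\Rn$ has dimension between $1$
and $\min\{n,t-1\}$, which gives the bound on $d$. Of the four assertions,
only (2b) uses Theorem \ref{thm:ball}. For Assertion (1) we use the familiar
device of closing up a polygon with given side lengths (see, e.g.,
\cite{forsgard}). For Assertions (2a) and (3) we condense the arguments of
\cite{epr}.

\subsection{Proving Assertion (1)}
Let $u\in\trop(g)$ and $\rho_j:=e^{\ell_j(u)}$. After scaling $g$ and
renumbering, we have $1=\rho_1=\rho_2\geq\rho_3\geq\cdots\geq\rho_t$. The
alternating sum $\rho_3-\rho_4+\rho_5-\cdots$ lies in $[0,1]$, so it equals
$2\cos\alpha$ for some real $\alpha$. Setting $\theta_1:=\alpha$,
$\theta_2:=-\alpha$, and $\theta_j:=j\pi$ for $j\geq3$, we obtain
$\sum_j\rho_je^{i\theta_j}=0$. Since $t=d+1$, the $a_j$ are affinely
independent. So there are $y\in\Rn$ and $\tau\in\R$ with
$a_j\cdot y+\tau=\theta_j-\im(\beta_j)$ for all $j$. Then
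$g(u+iy)=e^{-i\tau}\sum_j\rho_je^{i\theta_j}=0$. \qed

\subsection{Proving Assertion (2a)}
Let $r$ be the real part of a root, and renumber so that
$\ell_1(r)\geq\cdots\geq\ell_t(r)$. At that root the first term is cancelled by
the other $t-1$, so $\ell_1(r)\leq\ell_2(r)+\log(t-1)$. Hence
$\ell_1(r')\leq\ell_2(r')$ at the point
\[
r':=r+\frac{\log(t-1)}{\delta(g)}\cdot\frac{a_2-a_1}{|a_2-a_1|}.
\]
The continuous function $\ell_1-\max_{j\geq2}\ell_j$ is thus nonnegative at $r$
and nonpositive at $r'$. It vanishes at some point of the segment from $r$ to
$r'$, and that point lies in $\trop(g)$. \qed

\subsection{Proving Assertion (2b)}
Let $u\in\trop(g)$. Theorem \ref{thm:ball}, with $w=u$, gives a root $\zeta$
with $|\re(\zeta)-u|\leq|\zeta-u|<10(t-1)/\delta(g)$. This is below the
required bound: Since $d\geq1$, $t\geq3$, and $t^2\geq4(t-1)$, we have
\[
\sqrt{ed}\,t^2\left((\log9)t-\log\tfrac{81}{2}\right)
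\;\geq\;4(t-1)\log18\;>\;10(t-1).\quad\blacksquare
\]

\subsection{Proving Assertion (3)}
At $r+\frac{i\pi}{\delta}(1,\ldots,1)$ each nonconstant term of $\varphi$
equals $-\frac{1}{t-1}$, so $r\in\re(Z(\varphi))$. If $x$ is real and
$|x-r|<\log(t-1)/\delta$ then every coordinate of $x$ is negative. The constant
term is then the unique largest one, so $x\notin\trop(\varphi)$. Thus the
distance from $r$ to $\trop(\varphi)$ is at least $\log(t-1)/\delta$. Since
$\delta(\varphi)=\delta$, Assertion (2a) gives the reverse inequality. \qed

\end{document}
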